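\documentclass{amsart}

\usepackage{amsmath,amssymb}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dR}{\mathrm{dR}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A formula for invariant contact forms on circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ding and Geiges proved that a principal circle bundle has an invariant
contact structure exactly when its base splits into two weak symplectic
fillings of one contact manifold, with cohomology classes prescribed by
the bundle. We give a short proof. The contact form is written down
globally, and no deformation or normal form of the fillings is required.
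\end{abstract}

\maketitle

\section{Introduction}
Boothby and Wang~\cite{bowa58} showed that a connection form on a
principal $S^1$-bundle is a contact form if its curvature is symplectic.
A general invariant contact structure may be tangent to some of the
fibres, and these lie over a hypersurface $\Gamma$ of the base, the
dividing set. Lutz~\cite{lutz77} used this set to classify invariant
contact structures over surfaces. It plays a similar part in Giroux's
theory of convex hypersurfaces~\cite{giro91}.

In arbitrary dimension, Geiges and Stipsicz~\cite{gest10} constructed an
invariant contact structure on the trivial bundle over a union of two
exact fillings of a contact manifold. Ding and Geiges~\cite{dige12}
then settled the existence question for all bundles: the two sides of
$\Gamma$ have to be weak fillings of a common contact structure
$\ker\beta_0$ on~$\Gamma$, in the cohomology classes dictated by the
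Euler class. Their main theorem \cite[Theorem~4.1]{dige12} says that
this condition suffices.

Their proof has three stages. The symplectic forms are deformed into a
normal form on collars of~$\Gamma$ \cite[Lemma~4.2]{dige12}; the
connections are adjusted to that normal form \cite[Lemma~4.5]{dige12};
and the pieces are joined by a neck, on which the contact form is built
from a path of connections and two functions obeying differential
inequalities. A second approach, in \cite[Section~6]{dige12}, uses
Giroux's ideal Liouville domains, cf.~\cite{giro20,mnw13}. There the
fillings must first be converted into such domains, and the gluing
depends on a neighbourhood theorem for hypersurfaces, proved by Moser's
method.

In this note we prove the theorem (Theorem~\ref{thm:existence}) without
any of these steps. Let $u$ be any function defining~$\Gamma$, and
$\beta$ any extension of $\beta_0$ to the base. The contact form is
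\[ \alpha=\varepsilon\beta+u\psi, \]
where $\varepsilon>0$ is small and the connection $\psi$ switches, very
close to~$\Gamma$, from a Boothby--Wang connection for one side to a
Boothby--Wang connection for the other. Two observations make this work.
By homogeneity, the weak filling condition gives positivity on a
neighbourhood of $\Gamma$ that does not depend on~$\varepsilon$. And the
two connections need not be matched along~$\Gamma$, because the
derivative of the cut-off function enters the contact condition only
with a factor~$u^2$.

The method has precedents. Perturbing a form with
$\alpha\wedge(\rmd\alpha)^n\geq 0$ by a small term that is positive
near the degenerate set is the usual way to treat branched covers
\cite{geig97,giron20}. Dividing our form by $|u|$ amounts to adding
$\rmd(\varepsilon\beta/|u|)$ to the symplectic forms. This is a relative
of Eliashberg's collar deformation~\cite{elia91}, from which
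\cite[Lemma~4.2]{dige12} derives, and of Giroux's ideal completion of a
Liouville domain~\cite{giro20}.

Section~\ref{section:splitting} contains the definitions and the
necessity of the condition (Proposition~\ref{prop:splitting}), which we
also obtain by a linear perturbation. The main theorem is proved in
Section~\ref{section:construction}. In Section~\ref{section:examples}
we recover two applications from~\cite{dige12}. Only the second of them
relies on a result from the literature.

\section{Conventions}
\label{section:conventions}
Our signs are those of~\cite{dige12}. Throughout, $M\rightarrow B$ is a
principal $S^1$-bundle over a closed, connected, oriented manifold of
dimension $2n\geq 2$, and $\partial_{\theta}$ generates the action.
Forms on $B$ are identified with their pull-backs to~$M$. A connection
form is an invariant $1$-form $\psi$ with $\psi(\partial_{\theta})=1$.
These make up an affine space over the $1$-forms on~$B$. The curvature
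$\omega=\rmd\psi$ is a closed $2$-form on~$B$, and
$e=-[\omega/2\pi]\in H^2_{\dR}(B)$ is the Euler class.

We orient $M$ by the wedge product of $\psi$ with a positive volume
form on~$B$. Contact structures are cooriented, and contact forms on $M$
satisfy $\alpha\wedge(\rmd\alpha)^n>0$. By averaging, every invariant
contact structure has an invariant contact form.

A \emph{splitting} $B=B_+\cup_{\Gamma}B_-$ is a decomposition into
compact submanifolds of codimension~$0$ that meet in their common,
possibly empty, boundary~$\Gamma$. Equivalently,
$B_{\pm}=\{\pm u\geq 0\}$ for a smooth function $u$ on $B$ having $0$ as
a regular value; we call $u$ a \emph{defining function}. We write $-B_-$
for $B_-$ with the opposite orientation, and orient $\Gamma$ as
$\partial B_+=\partial(-B_-)$. Since $u$ decreases as one leaves~$B_+$,
a $1$-form $\beta$ and a $2$-form $\sigma$ defined along $\Gamma$ satisfy
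\begin{equation}
\label{eqn:orientation}
\beta\wedge\sigma^{n-1}|_{T\Gamma}>0
\quad\Longleftrightarrow\quad
\beta\wedge\rmd u\wedge\sigma^{n-1}>0\ \text{ along }\Gamma .
\end{equation}

\section{Symplectic splittings}
\label{section:splitting}
Given a connection form~$\psi$, any invariant $1$-form on $M$ can be
written as $\alpha=\beta+u\psi$, with a $1$-form $\beta$ and a function
$u=\alpha(\partial_{\theta})$ on~$B$. We recall the standard expression
for the contact condition, cf.~\cite[Lemma~3.1]{dige12}.

\begin{lem}
\label{lem:contact}
The form $\alpha=\beta+u\psi$ is a contact form if and only if
\[ u\,\sigma^n+n\,\beta\wedge\rmd u\wedge\sigma^{n-1}>0\ \text{ on }B,
\quad\text{where }\ \sigma:=\rmd\beta+u\,\rmd\psi . \]
\end{lem}

\begin{proof}
From $\rmd\alpha=\sigma+\rmd u\wedge\psi$ we get
$(\rmd\alpha)^n=\sigma^n+n\,\rmd u\wedge\psi\wedge\sigma^{n-1}$.
The $(2n+1)$-form $\beta\wedge\sigma^n$ on $B$ is zero, so
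$\alpha\wedge(\rmd\alpha)^n$ is the wedge product of $\psi$ with the
displayed $2n$-form.
\end{proof}

If $\alpha$ is a contact form, the lemma gives
$\beta\wedge\rmd u\wedge(\rmd\beta)^{n-1}>0$ wherever $u=0$. Hence $u$
is a defining function for a splitting of~$B$, and
by~\eqref{eqn:orientation} the restriction $\beta_0$ of $\beta$ to the
hypersurface $\{u=0\}$ is a positive contact form.

\begin{defn}
We call $\Gamma=\{u=0\}$ the \emph{dividing set} of $\ker\alpha$, and
say that $\ker\alpha$ \emph{induces} the splitting
$B_{\pm}=\{\pm u\geq 0\}$ and the contact structure $\ker\beta_0$
on~$\Gamma$.
\end{defn}

The next notion is due to Massot, Niederkr\"uger and
Wendl~\cite{mnw13}.

\begin{defn}
Let $(W,\omega)$ be a compact symplectic $2n$-manifold, oriented
by~$\omega^n$, and $\beta_0$ a positive contact form on~$\partial W$.
Then $(W,\omega)$ is a \emph{weak filling} of $(\partial W,\ker\beta_0)$
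if
\begin{equation}
\label{eqn:weak}
\beta_0\wedge(a\,\rmd\beta_0+b\,\omega)^{n-1}|_{T\partial W}>0
\quad\text{for all $a,b\geq 0$ with $a+b>0$.}
\end{equation}
\end{defn}

The case $b=0$ only repeats the contact condition, and the case $b>0$ is
condition $(\mathrm{w}_2)$ of~\cite{dige12}. That paper also uses the
condition
\[ \beta_0\wedge(\rmd\beta_0)^k\wedge\omega^{n-1-k}|_{T\partial W}>0
\quad\text{for $k=0,\dots,n-1$,}\tag{$\mathrm{w}_1$} \]
which implies \eqref{eqn:weak} by the binomial theorem. We prove
necessity with $(\mathrm{w}_1)$ and sufficiency with~\eqref{eqn:weak},
so the criterion holds with either definition.

\begin{prop}[{\cite[Proposition~3.6]{dige12}}]
\label{prop:splitting}
Suppose an invariant contact structure on $M$ induces the splitting
$B=B_+\cup_{\Gamma}B_-$ and the contact structure $\ker\beta_0$
on\/~$\Gamma$. Then $\pm B_{\pm}$ carry symplectic forms $\omega_{\pm}$,
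compatible with their orientations, with these properties:
\begin{enumerate}
\item[(i)] $\mp[\omega_{\pm}/2\pi]=e|_{B_{\pm}}$;
\item[(ii)] both $(\pm B_{\pm},\omega_{\pm})$ are weak fillings of
$(\Gamma,\ker\beta_0)$, a condition that is void for $\Gamma=\emptyset$.
\end{enumerate}
The fillings can be chosen to satisfy $(\mathrm{w}_1)$.
\end{prop}

\begin{proof}
Let $\alpha=\beta+u\psi$ be an invariant contact form for the structure,
and $\omega=\rmd\psi$. For small $\varepsilon>0$ the forms
$\alpha\pm\varepsilon\psi$ are again contact forms. Over $B_{\pm}$ we
divide by the smooth positive function $\varepsilon\pm u$ and obtain
contact forms $\alpha_{\pm}=\beta/(\varepsilon\pm u)\pm\psi$. Put
\[ \omega_{\pm}:=\rmd\alpha_{\pm}
=\rmd\Bigl(\frac{\beta}{\varepsilon\pm u}\Bigr)\pm\omega . \]
These are closed forms on $B_{\pm}$ satisfying~(i), and the contact
condition for $\alpha_{\pm}$ reads $\pm\omega_{\pm}^n>0$. On $T\Gamma$
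we have $\varepsilon\omega_{\pm}=\rmd\beta_0\pm\varepsilon\omega$, so
$(\mathrm{w}_1)$ holds once $\varepsilon$ is small enough.
\end{proof}

\section{Constructing the contact form}
\label{section:construction}
We now turn to the converse, the main theorem of Ding and Geiges.

\begin{thm}[{\cite[Theorem~4.1]{dige12}}]
\label{thm:existence}
Let $M\rightarrow B$ be a principal $S^1$-bundle with Euler class~$e$,
where $B$ is a closed, connected, oriented $2n$-manifold. Assume we are
given a splitting $B=B_+\cup_{\Gamma}B_-$, a contact structure
$\ker\beta_0$ on the (possibly empty) hypersurface\/~$\Gamma$, and
symplectic forms $\omega_{\pm}$ on $\pm B_{\pm}$ with properties
{\rm (i)} and {\rm (ii)} of Proposition~\ref{prop:splitting}. Then there
is an invariant contact structure on $M$ with dividing set\/~$\Gamma$.
It induces the given splitting and the contact structure $\ker\beta_0$.
\end{thm}

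Choose a defining function $u$ for the splitting and a $1$-form $\beta$
on $B$ with $\beta|_{T\Gamma}=\beta_0$. For $\varepsilon\geq 0$ set
\[ \sigma_{\varepsilon}:=\varepsilon\,\rmd\beta+|u|\,\omega_{\pm}
\ \text{ on }B_{\pm},\qquad
\Omega_{\varepsilon}:=u\,\sigma_{\varepsilon}^n
+n\varepsilon\,\beta\wedge\rmd u\wedge\sigma_{\varepsilon}^{n-1}. \]
As $u$ vanishes on~$\Gamma$, these are continuous forms on all of~$B$.
Lemma~\ref{lem:contact} would assign the form $\Omega_{\varepsilon}$ to
$\varepsilon\beta+u\psi$ if a single connection $\psi$ had curvature
$\pm\omega_{\pm}$ on both sides. We first show that
$\Omega_{\varepsilon}$ is positive, and then that it can be approximated
using a smooth connection.

\begin{lem}
\label{lem:positive}
For all sufficiently small $\varepsilon>0$ we have
$\Omega_{\varepsilon}>0$ on~$B$.
\end{lem}

\begin{proof}
The form $\Omega_0=\pm|u|^{n+1}\omega_{\pm}^n$ vanishes on $\Gamma$ and
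is positive elsewhere. By the binomial theorem,
$\Omega_{\varepsilon}=\Omega_0+\varepsilon P_{\pm}(\varepsilon,|u|)$
on~$B_{\pm}$, where
\begin{align*}
P_{\pm}(a,b):={}&n\,\beta\wedge\rmd u\wedge
   (a\,\rmd\beta+b\,\omega_{\pm})^{n-1}\\
&+u\sum_{k=1}^n\binom{n}{k}a^{k-1}b^{n-k}\,
   (\rmd\beta)^k\wedge\omega_{\pm}^{n-k}.
\end{align*}
Let $a,b\geq 0$ with $a+b=1$. Along $\Gamma$ the second line vanishes,
and the first is positive by \eqref{eqn:weak}
and~\eqref{eqn:orientation}. These pairs $(a,b)$ form a compact set, so
there is an open neighbourhood $U$ of $\Gamma$ such that
$P_{\pm}(a,b)>0$ on $U\cap B_{\pm}$ for all of them. Since $P_{\pm}$ is
homogeneous in $(a,b)$, the same is true for all $a>0$ and $b\geq 0$.
Thus $\Omega_{\varepsilon}>0$ on $U$ for \emph{every} $\varepsilon>0$.
On the compact set $B\setminus U$ we have $\Omega_0>0$, and hence
$\Omega_{\varepsilon}>0$ for small~$\varepsilon$.
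\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $\varepsilon>0$ as in the lemma. Take any connection form $\psi_0$
on~$M$. By~(i) we can write $\pm\omega_{\pm}=\rmd\psi_0+\rmd\lambda_{\pm}$
on~$B_{\pm}$. Extend the $1$-forms $\lambda_{\pm}$ smoothly to~$B$. Then
$\psi_{\pm}:=\psi_0+\lambda_{\pm}$ are connection forms on all of~$M$,
their difference $\gamma:=\psi_+-\psi_-$ is a $1$-form on~$B$, and
$u\,\rmd\psi_{\pm}=|u|\,\omega_{\pm}$ on~$B_{\pm}$.

Fix a smooth function $\chi\co\R\rightarrow[0,1]$ equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $\delta>0$ define
\[ \alpha:=\varepsilon\beta+u\psi,\qquad
\psi:=\psi_-+\chi(u/\delta)\,\gamma . \]
The $2$-form that Lemma~\ref{lem:contact} associates with $\alpha$ is
\[ \varepsilon\,\rmd\beta+u\,\rmd\psi
=\tau+\frac{u}{\delta}\,\chi'(u/\delta)\,\rmd u\wedge\gamma , \]
where
$\tau:=\varepsilon\,\rmd\beta
+u\bigl(\rmd\psi_-+\chi(u/\delta)\,\rmd\gamma\bigr)$.
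Because $\rmd u\wedge\rmd u=0$, the contact condition becomes
\begin{equation}
\label{eqn:condition}
u\,\tau^n+n\varepsilon\,\beta\wedge\rmd u\wedge\tau^{n-1}
+n\,\frac{u^2}{\delta}\,\chi'(u/\delta)\,
\rmd u\wedge\gamma\wedge\tau^{n-1}>0 .
\end{equation}
Where $|u|\geq\delta$, we have $\tau=\sigma_{\varepsilon}$ and
$\chi'(u/\delta)=0$. Where $|u|\leq\delta$, both $\tau$ and
$\sigma_{\varepsilon}$ are of the form $\varepsilon\,\rmd\beta+O(\delta)$,
and $u^2/\delta\leq\delta$. So the left-hand side
of~\eqref{eqn:condition} equals $\Omega_{\varepsilon}+O(\delta)$ as
$\delta\rightarrow 0$, uniformly on $B$ with respect to any fixed
metric. The form $\Omega_{\varepsilon}$ is continuous and positive on
the compact manifold~$B$, so \eqref{eqn:condition} holds for
small~$\delta$.

Thus $\alpha$ is an invariant contact form. It induces the given data,
since $\alpha(\partial_{\theta})=u$ and
$\varepsilon\beta|_{T\Gamma}=\varepsilon\beta_0$.
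\end{proof}

\begin{rem}
Given a neighbourhood $V$ of~$\Gamma$, we may take $\beta$ supported
in~$V$, and $\delta$ so small that $\{|u|\leq\delta\}\subset V$. Then
$\alpha=u\psi_{\pm}$ over $B_{\pm}\setminus V$. As in~\cite{dige12}, the
contact structure therefore agrees with the Boothby--Wang structures of
the two fillings away from the dividing set.
\end{rem}

\section{Examples}
\label{section:examples}
\subsection{Changing the bundle}
In \cite[Corollary~5.1]{dige12} the following statement is deduced from
both directions of the criterion. It can also be read off from
Lemma~\ref{lem:contact}. The rescaling in the proof is familiar from the
Bourgeois contact forms, see the introduction to~\cite{mnw13}.

\begin{cor}
\label{cor:bundles}
The dividing set of an invariant contact structure on $B\times S^1$ is
also the dividing set of an invariant contact structure on any other
principal $S^1$-bundle $M\rightarrow B$.
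\end{cor}

\begin{proof}
Let $\beta+u\,\rmd\theta$ be an invariant contact form on $B\times S^1$,
and $\psi$ a connection form on~$M$. For $\varepsilon>0$, the contact
condition for $\beta+\varepsilon u\psi$ is
\[ u\,\sigma^n+n\,\beta\wedge\rmd u\wedge\sigma^{n-1}>0,
\quad\text{where }\ \sigma=\rmd\beta+\varepsilon u\,\rmd\psi , \]
after division by~$\varepsilon$. At $\varepsilon=0$ this inequality is
the contact condition for $\beta+u\,\rmd\theta$, so it holds for
small~$\varepsilon$.
\end{proof}

\subsection{Bundles over four-manifolds}
Baykur \cite[Theorem~5.2]{bayk06} proved that every closed, oriented
$4$-manifold has a splitting in which $B_+$ and $-B_-$ are Stein
fillings of the same contact structure $\ker\beta_0$ on~$\Gamma$. As in
\cite[Corollary~5.2]{dige12}, this has the following consequence.

\begin{cor}
If $\dim B=4$, every principal $S^1$-bundle over $B$ has an invariant
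contact structure.
\end{cor}

\begin{proof}
The symplectic forms of Baykur's fillings are exact, and on
$\ker\beta_0$ they are positive multiples of~$\rmd\beta_0$. Hence (i)
and (ii) hold with $e=0$. Apply Theorem~\ref{thm:existence} to the
trivial bundle, and then Corollary~\ref{cor:bundles}.
\end{proof}

\end{document}
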